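\documentclass[aps,prl,twocolumn,amsmath]{revtex4}
\usepackage{amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Generation of frequency-degenerate multi-photon entangled states in a single temporal mode using a nanowire with a spectral echo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dual-pump four-wave mixing in a nanowire is a compact route to frequency-degenerate multi-photon entanglement, but the emitted light occupies several temporal modes and contains unpaired photons. Here, we show theoretically that both defects can be removed exactly. We first find the sharp limit of a single weakly pumped pass: for any pump shape and spectral filter, the heralding efficiency times the weight of the leading mode is at most 0.458. We then divide the nanowire in two and reverse the sign of the signal band between the halves. With pumps given in closed form and one phase modulator, the band contains pure squeezed vacuum in exactly one mode at any gain, with parasitic mixing, self- and cross-phase modulation and time ordering included. Two such circuits give a four-photon entangled state, and its $2n$-photon generalizations, with unit fidelity. In the limit of high fidelity and inefficient detection, the four-photon rate is at least 26 times that of any single-pass design at equal fidelity. These results hold for a lossless, dispersionless Kerr waveguide, and internal loss is treated at low gain.
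\end{abstract}
\maketitle

\section*{1. INTRODUCTION}
Entangled states of several identical photons are a resource for quantum metrology~\cite{Holland,Nagata} and photonic computation~\cite{Paesani}. On a chip, they can be produced by spontaneous four-wave mixing (SFWM) with two pumps placed on either side of the signal frequency~\cite{Silverstone}. Feng \emph{et al.}~\cite{Feng} obtained a frequency-degenerate four-photon state in this way from a silicon nanowire, with a fidelity of $0.72\pm0.07$. Integrated sources have improved since then, but fidelity still falls with brightness. For example, a recent four-photon Greenberger-Horne-Zeilinger state has a fidelity of 0.943 at 27~Hz and 0.860 at 134~Hz~\cite{Chen}.

Three obstacles remain even in a lossless nanowire. First, the filter that makes the photons spectrally pure also separates them from their partners. Meyer-Scott \emph{et al.}~\cite{MeyerScott} quantified this for Gaussian pumps and asked which filter shape is optimal. Nonlinear interferometers with a spectral phase between the stages relax the trade-off~\cite{Cui,Li}, and approach unit purity and efficiency as stages are added. Second, each pump scatters unpaired photons into the signal band on its own~\cite{Helt}. Coupled resonators suppress this process strongly, although not completely~\cite{Zhang,Sloan}. Third, time ordering and nonlinear phase modulation change the modes as the gain rises~\cite{Christ,Houde1,Kumar}, and a recent benchmark waveguide squeezer has an effective mode number of $1.24\pm0.3$~\cite{Luo}. We know of no Kerr source with a finite number of stages for which all three effects have been shown to vanish.

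Here, we construct such a source. We first solve the single-pass problem for arbitrary pumps and filters, which answers the question of ref.~\cite{MeyerScott} for a broadband degenerate source. We then show that a $\pi$ phase shift of the signal band between two nanowire sections decouples this band from all other frequencies, to all orders in the gain, and that a suitable pump excites only one mode within it. The state targeted in ref.~\cite{Feng} is then produced with unit fidelity and a probability of up to $4/27$ per pulse. The work is theoretical, and all of our numbers are evaluated from the formulas below.

\section*{2. RESULTS}
\subsection{A. Single-pass limit}

We consider a lossless nanowire of length $L$ with an instantaneous Kerr coefficient $\gamma>0$ and no dispersion, which idealizes the broadband waveguide of ref.~\cite{Feng}. The field is the sum of a classical pump $A(t)$ and a quantum field $b(t)$, where $t$ is the retarded time. Angular frequencies $\nu$ are measured from the center of the signal band. The total field acquires a phase equal to $\gamma L$ times its power, and linearizing in $b$ gives the standard relation~\cite{Shirasaki}
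\begin{equation}\label{kerr}
b\to e^{i\phi}\left[(1+i\phi)\,b+i\gamma LA^2b^\dagger\right],\qquad \phi=\gamma L|A|^2 .
\end{equation}
For an undepleted pump, this contains every four-wave mixing process and all phase modulation, at any gain.

The filtered output, with annihilation operators $c_j$, is described by $M_{jk}=\langle c_jc_k\rangle$ and $N_{jk}=\langle c_k^\dagger c_j\rangle$. Let $m=\Tr MM^\dagger$, and let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $MM^\dagger/m$. At low gain, $P=\sum_k\lambda_k^2$ is the spectral purity and $h=m/\Tr N$ is the heralding efficiency, that is, the fraction of photons whose partner also passes the filter. The product $Q=h\lambda_1$ is the symmetrized fidelity of ref.~\cite{MeyerScott}.

Take a finite-energy dual pump $A=A_+(t)e^{-i\Delta t}+A_-(t)e^{i\Delta t}$ and a time-invariant filter. We assume only that the lines are well separated: the filter transmits within $|\nu|<\Delta/3$, and the spectra of $A_\pm^2$ and $A_+A_-$ lie within $|\nu|<2\Delta/3$. Then, at low gain (see Methods),
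\begin{equation}\label{limit}
h\le\tfrac23,\qquad Q\le\tfrac23c_0,\qquad h\le\tfrac13\ \text{ if }P=1 .
\end{equation}
Here $c_0$ is the supremum of $\|g*g\|^2$ over functions $g$ on a unit interval with $L^2$ norm $\|g\|=1$, and $*$ denotes convolution. This constant was evaluated by Garsia, Rodemich and Rumsey~\cite{Garsia} as $c_0\approx0.687$, so that $Q\le0.458$.

The bound on $Q$ is sharp, and a rectangular filter is optimal. Rectangular pump spectra as wide as the filter, an idealization of the 50~GHz setting of ref.~\cite{Feng}, already give $Q\ge4/9$. Reshaping the pumps or the filter can therefore raise $Q$ by only about $3\%$.

\subsection{B. Single-mode generation with a spectral echo}

Let $\Pi$ project onto the signal band $|\nu|<B/2$, and let $\Pi_\perp=1-\Pi$. The proposed circuit has five elements in sequence: a nanowire section pumped by $A_1$, a static all-pass filter $Z=\Pi_\perp-\Pi$, an identical section pumped by $A_2$, a phase modulator $e^{-i\psi(t)}$, and the band-pass filter $\Pi$. Each section has length $L$. To supply the pumps independently, a section can be built as a balanced interferometer with a nanowire in each arm. The pump then enters and leaves by the bright ports, while the dark-port field obeys Eq.~(\ref{kerr})~\cite{Shirasaki}.

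Choose any bounded real function $s(t)$, and set
\begin{equation}\label{pumps}
\begin{gathered}
\psi=|s|+\arctan|s|-\arctan s,\\
\gamma LA_1^2=s\,e^{-i(\psi+|s|)},\qquad \gamma LA_2^2=s\,e^{i(\psi-|s|)} .
\end{gathered}
\end{equation}
For a vacuum input, the field after the modulator is exactly (see Methods)
\begin{equation}\label{echo}
b_{\rm out}=v+iG(v+v^\dagger),\qquad G=2\Pi s\Pi+2\Pi_\perp s\Pi_\perp ,
\end{equation}
where $v$ is a vacuum field. No term of $G$ connects the signal band to the rest of the spectrum. The band is thus in a pure state, and the final filter breaks no pairs.

The mechanism resembles a spin echo or a parity kick~\cite{Hahn,Vitali}. A pair from the first section with one photon in the band changes sign at $Z$ and cancels the same pair from the second section. A pair with both photons in the band keeps its sign and is reinforced. An echo of this kind usually works only to first order. It is exact here because, with Eq.~(\ref{pumps}), both sections conserve the same quadrature, so their actions commute.

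It remains to make the in-band part of $G$ single mode. For $\Delta\ge2B$ and any gain $\kappa>0$, we take
\begin{equation}\label{shape}
s=\sigma(t)(1+\cos2\Delta t),\qquad \sigma=\kappa\,\frac{\cos Bt-\cos2Bt}{(Bt)^2}.
\end{equation}
Each $A_j$ is then proportional to $\sqrt\sigma\cos\Delta t$, a dual pump at $\pm\Delta$, times a nonlinear phase correction. The spectrum of $\sigma$ is flat over all frequency differences within the band, and this gives
\begin{equation}\label{rankone}
2\Pi s\Pi=\kappa ff^{T},\qquad f(t)=\sqrt{\frac{2}{\pi B}}\,\frac{\sin(Bt/2)}{t}.
\end{equation}
The mode $f$ therefore holds pure squeezed vacuum with mean photon number $\kappa^2$, and every other mode in the band is empty. The mode shape does not depend on the gain. This is our main result. At low gain it gives $P=h=Q=1$, in contrast with Eq.~(\ref{limit}).

Two simplifications are possible. At low gain the modulator can be omitted, since this leaves $1-P=O(\kappa^4)$ and adds only $O(\kappa^4)$ unpaired photons. Alternatively, one can choose $s\ge0$, for which the pump leaving the first section is already $A_2$. A single pre-chirped pulse pair with no in-band component can then run through the whole circuit, without interferometers. Equation~(\ref{echo}) remains exact, and the fraction of photons outside the leading mode is at most
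\begin{equation}\label{positive}
\epsilon^2/(1-\epsilon)^2,\qquad \epsilon=B^2t_p^2/12<1,
\end{equation}
at any gain, where $t_p$ is the rms duration of $\sigma$. For $B/2\pi=50$~GHz and $t_p=2$~ps, this is $1.2\times10^{-3}$.

\subsection{C. State characterization}

We combine the outputs of two identical circuits in horizontal ($H$) and vertical ($V$) polarization. They play the role of the two directions of the Sagnac loop in ref.~\cite{Feng}. If $a_H$ and $a_V$ annihilate photons in the mode $f$, the state of the band is
\begin{equation}\label{state}
\begin{gathered}
|\Psi\rangle=\sqrt{1-|\zeta|^2}\sum_{n\ge0}\zeta^n|\Phi\rangle_{2n},\qquad \zeta=\frac{i\kappa}{1-i\kappa},\\
|\Phi\rangle_{2n}=\frac1{n!}\Big(\frac{a_H^{\dagger2}+a_V^{\dagger2}}{2}\Big)^n|00\rangle_{HV}.
\end{gathered}
\end{equation}
Its four-photon component is
\begin{equation}
|\Phi\rangle_4=\sqrt{\tfrac38}\,\big(|40\rangle_{HV}+|04\rangle_{HV}\big)+\tfrac12|22\rangle_{HV},
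\end{equation}
the target state of ref.~\cite{Feng}. As there, the photon number is post-selected. Each $|\Phi\rangle_{2n}$ is obtained with unit fidelity, and at $\kappa^2=n$ its probability is $n^n/(n+1)^{n+1}$. This equals $4/27$ for four photons and falls only as $1/n$.

Suppose now that the photons are collected with total efficiency $\eta$ and that exactly $2n$ are counted. With $x=(1-\eta)^2|\zeta|^2$, the fidelity and the probability per pulse are (see Methods)
\begin{equation}\label{fid}
\begin{gathered}
F_{2n}=\frac1{D_n}\sum_{i=0}^n\binom ni^2x^i,\qquad D_n=\sum_{i=0}^n\binom{2n+1}{2i}x^i,\\
p_{2n}=\frac{(1-|\zeta|^2)\,|\eta\zeta|^{2n}D_n}{(1-x)^{2n+1}} .
\end{gathered}
\end{equation}
In particular, $F_4=(1+4x+x^2)/(1+10x+5x^2)$. For example, take the 0.02 pairs per pulse estimated in ref.~\cite{Feng} and the efficiency $\eta=0.7$ projected there. Then $F_4=0.990$ and $p_4=9.3\times10^{-5}$, or 9.3~kHz at a 100~MHz repetition rate. With the 12~dB loss of that experiment, the same pair number gives $F_4=0.91$.

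A direct comparison with a single pass can be made for small $\eta$ and weak pumping, where the four-photon rate is proportional to $m^2$. A source with $P<1$ cannot approach unit fidelity, because $F_4\to2(1+2P)/[3(1+P)]$ as $m\to0$. For any fixed pump shape and filter with $P=1$, we find (see Methods)
\begin{equation}\label{compare}
\begin{aligned}
1-F_4&\ge\tfrac{123}{4}\,m+o(m) &&\text{(single pass)},\\
1-F_4&=6m+O(m^2) &&\text{(echo)}.
\end{aligned}
\end{equation}
The second line holds with or without the modulator. As $F_4\to1$, the echo therefore gives at least $(41/8)^2>26$ times the four-photon rate at equal fidelity.

\subsection{D. Phase sensing}

In the circular basis, $|\Phi\rangle_{2n}$ is the twin Fock state~\cite{Holland} and $|\Psi\rangle$ is two-mode squeezed vacuum. For a phase between $H$ and $V$, the quantum Fisher information is the variance of $n_H-n_V$. It equals $2n(n+1)$ for $|\Phi\rangle_{2n}$, and $\bar n(\bar n+2)$ for $|\Psi\rangle$, with $\bar n=2\kappa^2$~\cite{Anisimov}. The echo source reaches these known values with every photon in the band counted as a resource.

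Unpaired photons matter even at the lowest gain, because they illuminate the sample and carry no phase information. A weak pulse contains $2m/h$ photons on average. With probability $m\eta^2$ it yields a detected pair, whose Fisher information is 4. The information per photon is thus $2h\eta^2$, and the shot-noise limit is 1. By Eq.~(\ref{limit}), a weakly pumped single pass needs $\eta>0.866$ to exceed this limit, and cannot exceed it if $P=1$. The echo source exceeds it for $\eta>1/\sqrt2\approx0.707$, with $P=1$.

\section*{3. DISCUSSION}

The closest earlier scheme is that of Cui \emph{et al.}~\cite{Cui}, who shaped photon pairs with a dispersive or programmable phase between Kerr stages. We take this architecture from their work, which obtained nearly ideal non-degenerate sources numerically and also examined high gain. Double-pass $\chi^{(2)}$ squeezers have been designed for nearly gain-independent modes~\cite{Houde1} and for matched input and output modes~\cite{Houde2}. The new element here is the combination of the reflection $Z$ with Eqs.~(\ref{pumps}) and (\ref{shape}). It makes the purity and the efficiency exactly one with two stages, at all gains, and it removes the parasitic dual-pump processes in the same step. Nonlinear interference and spectral shaping have each been demonstrated on silicon chips~\cite{Frazer,Congia}.

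The advantage survives moderate imperfections, which we treat at low gain in Methods. With two 5~mm sections, a propagation loss of 1~dB/cm as in ref.~\cite{Feng}, and an assumed loss of 0.5~dB between the sections, the purity remains 1 and $Q=0.78$. This is well above the lossless single-pass limit of 0.458. If the phase of $Z$ returns to zero over a width $\delta$ outside each band edge, then $P=1$ and $h\ge1/(1+2\delta/B)$. Dispersion does not spoil the cancellation of unpaired photons if it is compensated between the sections. The required power is modest: for $\gamma=200$~W$^{-1}$m$^{-1}$ and $\kappa^2=0.02$, each pump line has a peak power of $3\kappa/(4\gamma L)\approx0.1$~W.

Note that exactness at high gain is proved only for the model of Eq.~(\ref{kerr}). Two-photon absorption and free carriers~\cite{Lin} restrict silicon at 1550~nm to low gain, so $\kappa\gtrsim1$ calls for a longer wavelength or a material such as silicon nitride. Raman scattering and pump leakage through the dark ports are not included. The modulator must follow the beat at $2\Delta$, which requires either closely spaced pumps or the all-optical construction given in Methods. Whether a device can surpass the measured performance of ref.~\cite{Chen} can only be settled by experiment.

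In summary, we have found the sharp limit of a filtered dual-pump nanowire and a circuit that exceeds it. Within the same model, this circuit emits pure squeezed light in one fixed mode at any gain, and hence the states $|\Phi\rangle_{2n}$ with unit fidelity for every $n$.

\section*{METHODS}

\noindent{\bf Single-pass bounds.} We write $\hat q(\Omega)=\int q(t)e^{i\Omega t}dt$. Let $T$ be the filter, with $w(\nu)=|T(\nu)|^2\le1$ and $W=\int w\,d\nu$. To leading order, Eq.~(\ref{kerr}) gives $M=iTqT^{T}$ and $N=T|q|^2T^\dagger$, where
\begin{equation}
q=\gamma LA^2=q_0+q_+e^{-2i\Delta t}+q_-e^{2i\Delta t},
\end{equation}
$q_0=2\gamma LA_+A_-$ and $q_\pm=\gamma LA_\pm^2$. Only Fourier components with $|\Omega|<2\Delta/3$ survive between the filters. Hence only $q_0$ contributes to $M$, and the cross terms of $|q|^2$ do not contribute to $N$. Since $|q_+|^2+|q_-|^2\ge|q_0|^2/2$,
\begin{equation}\label{op}
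N\ge\tfrac32\,T|q_0|^2T^\dagger\ge\tfrac32MM^\dagger .
\end{equation}
Taking the trace gives $h\le2/3$. With $\alpha=\hat q_0/2\pi$, we also have
\begin{equation}\label{jsa}
M(\nu,\nu')=iT(\nu)T(\nu')\alpha(\nu+\nu'),\quad \Tr N\ge\tfrac32W\|\alpha\|^2,
\end{equation}
with equality when $|A_+|=|A_-|$.

As $M$ is symmetric, $m\lambda_1$ is the maximum of $|e^TMe|^2$ over unit vectors $e$. Put $g=Te$. The Cauchy-Schwarz inequality gives $|e^TMe|^2\le\|\alpha\|^2\|g*g\|^2$, so the bound on $Q$ follows from
\begin{equation}\label{conv}
\|g*g\|^2\le c_0W .
\end{equation}
To prove this, replace $g$ by $|g|=wu$, where $\int wu^2\le1$. By monotone convergence we may assume that $u$ is bounded. Divide $|\nu|<\Delta/3$ into $j$ equal cells, and in each cell keep an interval whose length is the integral of $w$ over that cell. The union $S_j$ has measure $W$, and its indicator $1_{S_j}$ converges weakly to $w$. For $g_j=1_{S_j}u$, it follows that $\|g_j\|^2\to\int wu^2$ and that $\hat g_j\to\hat g$ pointwise. Plancherel's theorem and Fatou's lemma then give $\|g*g\|\le\liminf\|g_j*g_j\|$. By the Riesz inequality~\cite{LiebLoss}, $\|g_j*g_j\|$ does not decrease when $g_j$ is replaced by its symmetric decreasing rearrangement, which has the same norm and is supported on an interval of length $W$. Rescaling this interval gives $\|g_j*g_j\|^2\le c_0W\|g_j\|^4$, which proves Eq.~(\ref{conv}).

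Conversely, take a rectangular filter and any normalized $g\ge0$ on its passband, and give both pumps the spectrum $g$. Then $\alpha\propto g*g$ and $Q\ge2\|g*g\|^2/(3W)$. This shows that the bound is sharp, and a flat $g$ gives $4/9$. Independently of the numerical value in ref.~\cite{Garsia}, the sharp Young inequality $\|g*g\|^2\le\frac{4}{3\sqrt3}\|g\|_{4/3}^4$~\cite{Beckner} and H\"older's inequality give $c_0<0.77$ and $Q<0.52$.

Finally, let $P=1$. Then $\alpha(\nu+\nu')=y(\nu)y(\nu')$ for some function $y$ and almost all $\nu,\nu'$ in $S=\{w>0\}$. The function $\alpha$ is continuous because $q_0$ is integrable. We can thus take $y$ continuous, and the identity extends to all density points of $S$, including $\nu=\nu'$. Therefore $\|\alpha\|^2\ge2\int_S|\alpha(2\nu)|^2d\nu=2\int_S|y|^4$, and
\begin{equation}
m=\Big(\int w|y|^2\Big)^2\le W\int_S|y|^4\le\tfrac12W\|\alpha\|^2 .
\end{equation}
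With Eq.~(\ref{jsa}), this gives $h\le1/3$.

\noindent{\bf Theory of the echo.} For the pumps of Eq.~(\ref{pumps}), $\phi=|s|$ and $e^{i\phi}(1+i\phi)=e^{i\psi}(1+is)$. The coefficient of $b^\dagger$ in Eq.~(\ref{kerr}) is $ise^{-i\psi}$ in the first section and $ise^{i\psi}$ in the second. The first section therefore produces
\begin{equation}
b_1=v_1+is(v_1+v_1^\dagger),\qquad v_1=e^{i\psi}b_{\rm in}.
\end{equation}
The band is symmetric about $\nu=0$, so $Z$ has a real kernel in time, and $Z^2=1$. With $v=Zv_1$, the field entering the second section is
\begin{equation}
b_2=Zb_1=v+iZsZ(v+v^\dagger).
\end{equation}
Since $ZsZ$ is real, $b_2+b_2^\dagger=v+v^\dagger$. The second section and the modulator then give
\begin{equation}
b_{\rm out}=b_2+is(b_2+b_2^\dagger)=v+i(s+ZsZ)(v+v^\dagger).
\end{equation}
The field $v$ is a passive unitary transform of $b_{\rm in}$ and is thus in the vacuum state. Conjugation by $Z$ reverses the signs of $\Pi s\Pi_\perp$ and $\Pi_\perp s\Pi$, so $s+ZsZ=G$. This proves Eq.~(\ref{echo}).

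The Fourier transform of $(1-\cos at)/t^2$ is $\pi\max(a-|\Omega|,0)$. Thus $\hat\sigma=\pi\kappa/B$ for $|\Omega|\le B$, and it falls linearly to zero at $|\Omega|=2B$. Its copies at $\pm2\Delta$ do not overlap this range. The frequency kernel of $2\Pi s\Pi$ is then $\hat s(\nu-\nu')/\pi=\kappa/B$ throughout the band, which is Eq.~(\ref{rankone}). In-band modes orthogonal to $f$ remain in vacuum, while the mode $f$ has the output operator $a=(1+i\kappa)v_f+i\kappa v_f^\dagger$. Its state is annihilated by $v_f=(1-i\kappa)a-i\kappa a^\dagger$, and so is proportional to $\exp(\zeta a^{\dagger2}/2)|0\rangle$. Two copies give Eq.~(\ref{state}). For later use, Parseval's theorem gives the Hilbert-Schmidt norms
\begin{equation}\label{hs}
\|s\Pi\|_{\rm HS}^2=\frac B{2\pi}\int s^2dt=\kappa^2,\qquad \|\Pi s\Pi\|_{\rm HS}^2=\frac{\kappa^2}4 .
\end{equation}

For Eq.~(\ref{positive}), let $\sigma$ instead be the square of a real envelope with spectrum in $|\nu|<\Delta-B/2$, centered at $t=0$. The pump $A_2$ then passes $Z$ unchanged, and $2\Pi s\Pi=2\Pi\sigma\Pi$ is positive, with trace $R=(B/\pi)\int\sigma\,dt$. From $f^2\ge(B/2\pi)(1-B^2t^2/12)$, its largest eigenvalue is at least $(1-\epsilon)R$, and the others sum to at most $\epsilon R$. The photon numbers of the modes are the squares of these eigenvalues, which gives the bound.

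\noindent{\bf Phase modulator.} The modulator can be made from two more nanowire sections. Write Eq.~(\ref{kerr}) as $b\to\mu b+\xi b^\dagger$, with $\arg\mu=\chi=\phi+\arctan\phi$. Follow it by a section whose pump satisfies $A'^2=-e^{2i\chi}A^2$. In the combined map, the coefficient of $b^\dagger$ is $\xi(\mu-e^{2i\chi}\mu^*)=0$, and that of $b$ is $e^{2i\chi}(|\mu|^2-|\xi|^2)=e^{2i\chi}$. Choosing the power so that $2\chi=C-\psi$, with a constant $C\ge\sup\psi$, gives $e^{-i\psi}$ up to a constant phase.

If the modulator is omitted, the output is $\Pi e^{i\psi}b_{\rm out}$. Put $\tilde f=\Pi e^{i\psi}f$, $E=\Pi(e^{i\psi}-1)$ and $G_\perp=2\Pi_\perp s\Pi_\perp$. Equation~(\ref{echo}) gives exactly
\begin{equation}\label{nomod}
\begin{aligned}
M&=(i\kappa-\kappa^2)\tilde f\tilde f^{T}+E(iG_\perp-G_\perp^2)E^{T},\\
N&=\kappa^2\tilde f\tilde f^\dagger+EG_\perp^2E^\dagger .
\end{aligned}
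\end{equation}
Since $0\le\psi\le3|s|$, Eq.~(\ref{hs}) shows that $\|E\|_{\rm HS}^2$ and $1-\|\tilde f\|^2$ are both at most $9\kappa^2$. Also $\|G_\perp\|\le6\kappa$. The last terms of $M$ and $N$ thus have trace norms $O(\kappa^3)$ and $O(\kappa^4)$, respectively, and $1-P=O(\kappa^4)$.

\noindent{\bf Fidelity with lossy detection.} For the circular modes $a_\pm=(a_H\pm ia_V)/\sqrt2$, we have $|\Phi\rangle_{2n}=|n,n\rangle$. After loss, the state still commutes with $n_+-n_-$, so it is diagonal within each total photon number. The probability of $|j,l\rangle$ is
\begin{equation}
p(j,l)=(1-|\zeta|^2)\Big(\frac{\eta}{1-\eta}\Big)^{j+l}\sum_k\binom kj\binom klx^k .
\end{equation}
The sum is the coefficient of $y^jz^l$ in $1/[1-x(1+y)(1+z)]$. With $\rho=x/(1-x)$, this denominator equals $(1-x)[(1-\rho y)(1-\rho z)-\rho^2yz/x]$. Expanding in the last term gives, for $j+l=2n$,
\begin{equation}
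p(j,l)=\frac{(1-|\zeta|^2)|\eta\zeta|^{2n}}{(1-x)^{2n+1}}\sum_i\binom ji\binom lix^{n-i}.
\end{equation}
The identity $\sum_{j+l=2n}\binom ji\binom li=\binom{2n+1}{2i+1}$ gives $p_{2n}$, and $F_{2n}=p(n,n)/p_{2n}$.

\noindent{\bf Four-photon fidelity of a general source.} For small $\eta$, the four-photon state is given by the normally ordered moments of the field. In the circular basis, the nonzero contractions are $\langle c_{+j}c_{-k}\rangle=M_{jk}$, its conjugate, and $\langle c_{\pm k}^\dagger c_{\pm j}\rangle=N_{jk}$. Wick's theorem splits the state into three positive parts, which contain two, one and no factors of $M$. The polarization state is $|\Phi\rangle_4$ precisely when two photons have each circular polarization and the spectral wave function is fully symmetric.

The first part has the spectral wave function $M_{13}M_{24}+M_{14}M_{23}$ and the familiar weight $m^2(1+P)/2$~\cite{Ou}. This function has squared norm $2m^2(1+P)$. Its symmetric projection is $\frac23(M_{12}M_{34}+M_{13}M_{24}+M_{14}M_{23})$, with squared norm $\frac43m^2(1+2P)$. Their ratio is the limiting fidelity quoted in Sec.~2C.

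Now let $M=\sqrt m\,ee^{T}$ to leading order, and decompose $N=\sum_uuu^\dagger$. The second part is the mixture of the vectors $\sqrt{m/2}\,c^\dagger_{\pm,u}c^\dagger_{\pm,u'}c^\dagger_{+,e}c^\dagger_{-,e}|0\rangle$ over $u$, $u'$ and the two independent signs. Define $r_k=\Tr N^k$ and $d_k=e^\dagger N^ke$. Summed over the vectors $c_u^\dagger c_{u'}^\dagger|0\rangle$, the expectations of $1$, $c_e^\dagger c_e$ and $c_e^{\dagger2}c_e^2$ are $r_1^2+r_2$, $2r_1d_1+2d_2$ and $4d_1^2$. The terms with equal signs are orthogonal to the target and have weight $m(r_1^2+r_2+2r_1d_1+2d_2)$. Those with opposite signs have weight $m(r_1+d_1)^2$, of which the symmetric part is
\begin{multline}
\frac m6\sum_{u,u'}\big\|c_e^{\dagger2}c_u^\dagger c_{u'}^\dagger|0\rangle\big\|^2\\
=\frac m3\big(r_1^2+r_2+4r_1d_1+4d_2+2d_1^2\big).
\end{multline}
The third part has weight $O(m^4)$. Dividing by the total weight $m^2[1+o(1)]$, we obtain
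\begin{equation}\label{general}
1-F_4\ge\frac{5r_1^2+8r_1d_1+d_1^2+2r_2+2d_2}{3m}+o(m),
\end{equation}
with equality if $1-P=o(m)$. For a single pass, Eqs.~(\ref{limit}) and (\ref{op}) give $r_1\ge3m$ and $d_1\ge3m/2$ to leading order. Since $r_2\ge d_2\ge d_1^2$, the fraction is at least $123m/4$. For the echo, Eq.~(\ref{rankone}) or (\ref{nomod}) shows that $r_k$ and $d_k$ equal $m^k[1+O(m)]$ and that $1-P=O(m^2)$. This proves Eq.~(\ref{compare}).

\noindent{\bf Internal imperfections.} We work to leading order in $\kappa$ and treat each effect separately. Let $\theta(z)$ be the frequency-independent power transmission from position $z$ to the output. Let the pump power vary as $1/\theta(z)$, as it does if the pump suffers the same loss, and let $s$ refer to its value at the output. Put $s_z=ZsZ$ in the first section and $s_z=s$ in the second. The generated field is $(i/L)\int dz\,\theta(z)^{-1/2}s_zv^\dagger(z)$, where the free vacuum field satisfies $\langle v(z')v^\dagger(z)\rangle=\sqrt{\theta(z)/\theta(z')}$ for $z\le z'$. Hence $M=i\kappa ff^T$ as before, and
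\begin{equation}
N=\frac1{L^2}\iint\frac{\Pi s_zs_{z'}\Pi}{\theta(\max(z,z'))}\,dz\,dz' .
\end{equation}
By Eq.~(\ref{hs}), $\Tr\Pi s_zs_{z'}\Pi$ equals $\kappa^2$ for two points in the same section and $-\kappa^2/2$ otherwise. If each section transmits $e^{-a}$ and the junction transmits $\tau$, integration gives
\begin{equation}
\frac1h=\frac{e^a-1}{a}+e^a\Big[\frac{J(a)}{\tau}-J(-a)\Big],
\end{equation}
where $J(a)=2(e^a-1-a)/a^2$. For $e^{-a}=\tau=10^{-0.05}$, we get $1/h=1.060+0.228$, so $Q=h=0.78$.

For a general all-pass filter $Z(\nu)$, the pair amplitude is proportional to $\hat s(\nu+\nu')[1+Z(\nu)Z(\nu')]$. Let $Z=-1$ in the band and $Z=1$ for $|\nu|>B/2+\delta$. The in-band amplitude is then unchanged. A lost partner must lie in a set of width $2\delta$, where the amplitude is no larger than in the band, so $h\ge1/(1+2\delta/B)$.

With dispersion, let the junction also undo the linear propagation phase of the first section. Both sections then emit the same first-order amplitude, whatever its form. The factor $1+Z(\nu)Z(\nu')$ again removes every pair with exactly one photon in the band, so $h=1$.

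\section*{DATA AVAILABILITY}
No experimental or simulated data were generated.

\begin{thebibliography}{99}
\bibitem{Holland} M. J. Holland and K. Burnett, Phys. Rev. Lett. {\bf 71}, 1355 (1993).
\bibitem{Nagata} T. Nagata \emph{et al.}, Science {\bf 316}, 726 (2007).
\bibitem{Paesani} S. Paesani \emph{et al.}, Nat. Phys. {\bf 15}, 925 (2019).
\bibitem{Silverstone} J. W. Silverstone \emph{et al.}, Nat. Photon. {\bf 8}, 104 (2014).
\bibitem{Feng} L.-T. Feng \emph{et al.}, Generation of a frequency-degenerate four-photon entangled state using a silicon nanowire, npj Quantum Inf. {\bf 5}, 90 (2019).
\bibitem{Chen} R. Chen \emph{et al.}, arXiv:2606.26910 (2026).
\bibitem{MeyerScott} E. Meyer-Scott \emph{et al.}, Phys. Rev. A {\bf 95}, 061803(R) (2017).
\bibitem{Cui} L. Cui, J. Su, J. Li, Y. Liu, X. Li, and Z. Y. Ou, Phys. Rev. A {\bf 102}, 033718 (2020).
\bibitem{Li} J. Li, J. Su, L. Cui, T. Xie, Z. Y. Ou, and X. Li, arXiv:2002.00314 (2020).
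\bibitem{Helt} L. G. Helt and N. Quesada, J. Phys. Photonics {\bf 2}, 035001 (2020).
\bibitem{Zhang} Y. Zhang \emph{et al.}, Nat. Commun. {\bf 12}, 2233 (2021).
\bibitem{Sloan} M. Sloan and J. E. Sipe, arXiv:2605.10731 (2026).
\bibitem{Christ} A. Christ, B. Brecht, W. Mauerer, and C. Silberhorn, New J. Phys. {\bf 15}, 053038 (2013).
\bibitem{Houde1} M. Houde and N. Quesada, arXiv:2209.13491 (2022).
\bibitem{Kumar} J. Kumar, A. Krsti\'c, S. Saravi, and F. Setzpfandt, arXiv:2601.09511 (2026).
\bibitem{Luo} K.-H. Luo \emph{et al.}, arXiv:2608.18950 (2026).
\bibitem{Shirasaki} M. Shirasaki and H. A. Haus, J. Opt. Soc. Am. B {\bf 7}, 30 (1990).
\bibitem{Garsia} A. Garsia, E. Rodemich, and H. Rumsey, On some extremal positive definite functions, J. Math. Mech. {\bf 18}, 805 (1969).
\bibitem{Hahn} E. L. Hahn, Phys. Rev. {\bf 80}, 580 (1950).
\bibitem{Vitali} D. Vitali and P. Tombesi, Phys. Rev. A {\bf 59}, 4178 (1999).
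\bibitem{Anisimov} P. M. Anisimov \emph{et al.}, Phys. Rev. Lett. {\bf 104}, 103602 (2010).
\bibitem{Houde2} M. Houde and N. Quesada, arXiv:2401.10197 (2024).
\bibitem{Frazer} J. Frazer, T. Ono, and J. C. F. Matthews, arXiv:2305.16033 (2023).
\bibitem{Congia} S. Congia \emph{et al.}, arXiv:2602.14240 (2026).
\bibitem{Lin} Q. Lin, O. J. Painter, and G. P. Agrawal, Opt. Express {\bf 15}, 16604 (2007).
\bibitem{LiebLoss} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (American Mathematical Society, 2001), Theorem 3.7.
\bibitem{Beckner} W. Beckner, Ann. Math. {\bf 102}, 159 (1975).
\bibitem{Ou} Z. Y. Ou, J.-K. Rhee, and L. J. Wang, Phys. Rev. A {\bf 60}, 593 (1999).
\end{thebibliography}

\end{document}
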